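\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The factorization method for mixed and first order boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the factorization method for obstacles whose far field operator has an indefinite middle factor. In two dimensions we prove that, away from interior eigenvalues, Kirsch's original range test recovers every smooth obstacle whose components carry elliptic boundary conditions. This covers mixtures of Dirichlet and Neumann components, with no a priori separation, and impedance operators of order one. In three dimensions the same holds after adding to the impedance any real constant outside a set of Hausdorff dimension zero, and for almost every size of the sound-soft part of a Dirichlet--Neumann obstacle. Two counterexamples show that the usual range identity is false for mixed obstacles, and that the test itself can fail for an abstract operator of order one.
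\end{abstract}

\section{Introduction}
The factorization method \cite{K98,KG} decides whether a point $z$ lies in an obstacle $D$ by testing whether $\phi_z(\hat x)=e^{-ik\hat x\cdot z}$ belongs to the range of $|F|^{1/2}=(F^*F)^{1/4}$, or to that of $F_\#^{1/2}$. Here $F$ is the far field operator and $F_\#=|\Re F|+\Im F$. The standard justification writes $F=-GT^*G^*$ and identifies these ranges with the range of $G$. It requires $T$ to have a sign modulo compact operators.

Chamaillard, Chaulet and Haddar \cite{CCH} carried this out for the condition $\partial_\nu u+Zu=0$, where $Z:V(\Gamma)\to V(\Gamma)^*$, provided that one of the spaces $V(\Gamma)$ and $H^{1/2}(\Gamma)$ embeds compactly into the other. They left open operators of order one and mixtures of orders above and below one. The model case is the well-known open problem of an obstacle with both sound-soft and sound-hard components. The factorization results that we know for this case change the data operator, using a known domain that covers one part and avoids the other \cite{GK,KG,Liu,Fu19}. Mixed obstacles can also be recovered by the monotonicity method \cite{AG,Fu21}, which is a different test. The recent analysis of the Picard series in \cite{PL} concerns classical impedance conditions, for which $T$ has a sign.

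Our main result, Theorem \ref{th:main}, solves the problem for smooth obstacles in the plane. For all elliptic boundary conditions, of any order and in any mixture over the components, the unmodified test accepts every point of $D$ and rejects every point outside $\overline D$. In three dimensions we obtain this conclusion for generic impedances (Theorem \ref{th:generic}) and generic shapes (Theorem \ref{th:shape}). Theorem \ref{th:generic} also treats Lipschitz boundaries and the whole abstract class of \cite{CCH}, with no compact embedding. In that generality $\overline D$ is characterized by the growth of the terms of the Picard series. Comparing decay rates in this series is a numerical practice that goes back to Br\"uhl and Hanke \cite{BH}.

We do not go through the range identity, which turns out to be false for two equal balls, one soft and one hard. We show that it is enough to bound the Herglotz waves of the singular vectors of $F$ with a logarithmic loss. In the plane this bound follows from a maximum principle for the product of an incident and a scattered field. In the generic case it follows by averaging over the parameter.

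Three questions remain open here. We do not settle the case of one prescribed non-absorbing mixed obstacle in three dimensions. We do not decide the range test at points of $\partial D$, although a variant of the test characterizes $D$ exactly. Finally, we prove convergence of the Picard series inside $D$ only for smooth problems.

Section 2 sets up the forward problem. Section 3 gives the criterion that replaces the range identity. We verify it in the plane in Section 4, and generically in Section 5. Section 6 contains the counterexamples. Two technical lemmas are proved in the appendix.

\section{The forward problem and the range test}
\subsection{Functional setting}
Let $k>0$ and $d\in\{2,3\}$. Let $D\subset\R^d$ be a bounded open set with Lipschitz boundary $\Gamma$, outward normal $\nu$ and connected exterior $\Omega=\R^d\setminus\overline D$. The brackets $\langle f,g\rangle$ extend $\int_\Gamma f\bar g\,ds$, and $(\cdot,\cdot)$ is the scalar product of $L^2(S^{d-1})$. Far fields are normalized so that the outgoing fundamental solution $\Phi(\cdot,z)$ has far field $\phi_z$. We set
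\[
X=\{u\in H^1(D):\Delta u+k^2u=0\},\qquad v_g(x)=\int_{S^{d-1}}e^{ikx\cdot\theta}g(\theta)\,ds(\theta),\qquad \cH g=v_g|_D .
\]
Unmarked norms are those of $X$ and $L^2(S^{d-1})$.

We use standard properties of the exterior Dirichlet-to-Neumann map $n_e:H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$, see \cite{McL,CCH}. The operator $-n_e$ is coercive modulo a compact operator, it is bounded from $H^1(\Gamma)$ to $L^2(\Gamma)$, and $n_e^*f=\overline{n_e\bar f}$. Outgoing solutions $w$ satisfy $\Im\langle n_ew,w\rangle=c_d\|w^\infty\|^2$, where $c_2=1/(8\pi)$ and $c_3=k/(4\pi)^2$.

Let $W$ be a Hilbert space continuously embedded in $H^{1/2}(\Gamma)$, and let $Z:W\to W^*$ be bounded. The boundary condition for the total field $U$ is
\begin{equation}\label{bc}
U|_\Gamma\in W,\qquad \partial_\nu U+ZU=0\ \text{ in }W^*.
\end{equation}
We call $k^2$ an \emph{interior eigenvalue} if some nonzero $U\in X$ satisfies \eqref{bc}.

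\begin{definition}
Condition \eqref{bc} is \emph{admissible} if $\Im Z\ge0$, if $Z+n_e:W\to W^*$ is Fredholm of index zero, and if no nonzero $u\in X$ satisfies both $u|_\Gamma=0$ and $\partial_\nu u=0$ in $W^*$.
\end{definition}

The last requirement holds if $W$ is dense in $H^{1/2}(\Gamma)$, or if $k^2$ is not an interior eigenvalue. Thus all the well-posed problems of \cite{CCH} are admissible, with $W=V(\Gamma)\cap H^{1/2}(\Gamma)$. A Dirichlet condition on part of $\Gamma$ is obtained by letting the elements of $W$ vanish there. For an admissible condition, Rellich's lemma shows that $Z+n_e$ is invertible.

\subsection{Factorization of the far field operator}
For $u\in X$ put $\cB u=\partial_\nu u-n_eu$ and $\cB'u=\partial_\nu u-n_e^*u=\overline{\cB\bar u}$. By the jump relations the single layer potential is a right inverse of $\cB$. If $\cB u=0$, then $u$ extends to an entire outgoing solution and vanishes. Hence $\cB$ and $\cB'$ are isomorphisms from $X$ onto $H^{-1/2}(\Gamma)$. The far field representation formula reads
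\begin{equation}\label{ff}
(w^\infty,h)=\langle w,\cB'\cH h\rangle\qquad\text{for outgoing }w.
\end{equation}
It follows that $\cH$ has dense range and that $\cR(\cH^*)=\cR(G)$, the set of far fields of outgoing solutions with trace in $H^{1/2}(\Gamma)$. Since $v_g(z)=(g,\phi_z)$, the classical description of this set \cite[Chapter 1]{KG} becomes
\begin{equation}\label{point}
z\in D\iff \phi_z\in\cR(G)\iff \exists C\ \forall g:\ |v_g(z)|\le C\|v_g\|_{H^1(D)} .
\end{equation}

For an incident field $u\in X$, the total field has trace $\varphi=-(Z+n_e)^{-1}\cB u$ and the scattered field $u^s$ has trace $\varphi-u$. By \eqref{ff},
\begin{equation}\label{t}
(Fg,h)=t(\cH g,\cH h),\qquad t(u,v):=\langle u^s,\cB'v\rangle=\langle\varphi,\cB'v\rangle-\langle u,\cB'v\rangle .
\end{equation}
Taking imaginary parts in $\langle\partial_\nu U,U\rangle=-\langle Z\varphi,\varphi\rangle$ gives
\begin{equation}\label{energy}
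\Im t(u,u)=c_d\|u^\infty\|^2+\Im\langle Z\varphi,\varphi\rangle ,
\end{equation}
where $u^\infty$ is the far field of $u^s$. If $Z=Z^*$, then $I+2ic_dF$ is therefore unitary, $F$ is normal, and
\begin{equation}\label{normal}
|F|\le F_\#\le\sqrt2\,|F| .
\end{equation}

\begin{definition}
A nonnegative operator $Q$ on $L^2(S^{d-1})$ \emph{identifies} $D$ if
\[
D\subset\{z\in\R^d:\phi_z\in\cR(Q^{1/2})\}\subset\overline D .
\]
\end{definition}
In that case $D$ is the interior of the set of accepted points.

\subsection{Elliptic boundary conditions}
Pseudo-differential operators are of type $(1,0)$. A principal symbol is homogeneous, and determines the operator up to one of strictly smaller order. For smooth $\Gamma$, the map $n_e$ and the single layer operator $S$ have principal symbols $-|\xi|$ and $1/(2|\xi|)$, see \cite{Tay}.

\begin{definition}
An admissible condition is \emph{elliptic} if $\Gamma$ is $C^\infty$ and each component of $\Gamma$ carries either the Dirichlet condition, or a pseudo-differential operator $Z$ of some order $m$, with $W=H^{\max(m,1)/2}$ there, of one of the following kinds:
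\begin{enumerate}[(i)]
\item $m<1$;
\item $m=1$, with principal symbol $\sigma_Z(x,\xi)\ne\pm|\xi|$ for $\xi\neq0$;
\item $m>1$, with principal symbol $\sigma_Z(x,\xi)\ne0$ for $\xi\ne0$.
\end{enumerate}
A sesquilinear form $a$ on $X$ is \emph{elliptic} if $a(u,v)=\langle P\cB u,\cB'v\rangle$, where $P$ is pseudo-differential of order $-1$ with principal symbol $r(x,\xi)/(2|\xi|)$, and $r$ vanishes nowhere. It is \emph{nondegenerate} if the operator that represents it on $X$ is invertible.
\end{definition}

Since $\cB'\cB^{-1}-I=(n_e-n_e^*)S$ is smoothing, the adjoint form $a^*(u,v)=\overline{a(v,u)}$ of an elliptic form is elliptic, with $\bar r$ in place of $r$.

\begin{lemma}\label{lem:ell}
For an elliptic condition the form $t$ is elliptic. It is nondegenerate if $k^2$ is not an interior eigenvalue.
\end{lemma}
\begin{proof}
We have $P=-S-(Z+n_e)^{-1}$, where the second term vanishes on the Dirichlet components. Thus $r=1$ in case (i), $r=(|\xi|+\sigma_Z)/(|\xi|-\sigma_Z)$ in case (ii), and $r=-1$ in case (iii) and on the Dirichlet components. The operator representing $t$ is therefore Fredholm. By \eqref{energy} it becomes invertible on adding $i\varepsilon$ for any $\varepsilon>0$, so its index is zero. If $t(u,\cdot)=0$, then $u^s=0$ and $u$ satisfies \eqref{bc}.
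\end{proof}

The difficulty addressed in this paper is that $r$ may take both signs.

\section{A substitute for the range identity}
In this section $a$ is any bounded sesquilinear form on $X$, and $A$ is the compact operator defined by $(Ag,h)=a(\cH g,\cH h)$. Let $\Pi_n$ be the projection onto spherical harmonics of degree at most $n$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:markov}
For all $n\ge1$ and all $g$,
\[
\|\cH(I-\Pi_n)\|\le Ce^{-2n},\qquad \max_{\overline D}\,(|v_g|+|\nabla v_g|)\le Cn^C\|\cH g\|+Ce^{-n}\|g\| .
\]
In particular $\cH$ and $A$ have $O(n^{d-1})$ singular values above $e^{-n}$.
\end{lemma}

\begin{lemma}\label{lem:small}
For every $\sigma>0$ there are $s\in\mathbb N$ and $C$ with the following property. If $L\ge1$ and $\ell$ is a linear functional on $X$ with $\|\ell\|\le1$ and $\|\ell\circ\cH\|\le e^{-L}$, then
\[
|\ell(v|_D)|\le CL^{-\sigma}\|v\|_{C^s(\R^d)}\qquad\text{for all $v\in C^s(\R^d)$ with $v|_D\in X$.}
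\]
\end{lemma}

Let $(s_j,\psi_j,\tilde\psi_j)$ be a singular system of $A$, so that $A\psi_j=s_j\tilde\psi_j$ and $A^*\tilde\psi_j=s_j\psi_j$. We write
\[
L_j=2+|\log s_j|,\qquad p_j(z)=|(\phi_z,\psi_j)|^2/s_j .
\]
Thus $\sum_jp_j(z)$ is the Picard series. Lemma \ref{lem:markov} gives $\sum_jL_j^{-d-1}<\infty$.

\begin{definition}
The operator $A$ is \emph{stable} if $A$ and $A^*$ are injective and, for some $C$ and $\kappa$,
\[
\|\cH\psi_j\|^2+\|\cH\tilde\psi_j\|^2\le CL_j^\kappa s_j\qquad\text{for all }j.
\]
\end{definition}

\begin{proposition}\label{prop:crit}
If $A$ is stable, then
\begin{equation}\label{growth}
z\in\overline D\iff p_j(z)=O(L_j^{\sigma})\ \text{ for some }\sigma .
\end{equation}
If moreover $a$ is elliptic and nondegenerate, then
\begin{equation}\label{decay}
z\in D\iff p_j(z)=O(L_j^{-\sigma})\ \text{ for every }\sigma ,
\end{equation}
and every $Q$ with $|A|\le Q\le C(|A|+\cH^*\cH)$ identifies $D$.
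\end{proposition}
\begin{proof}
Put $u_j=s_j^{-1/2}v_{\psi_j}$ and $\tilde u_j=s_j^{-1/2}v_{\tilde\psi_j}$, so that $p_j(z)=|u_j(z)|^2$. The functionals $a(\cdot,\tilde u_j)$ and $\overline{a(u_j,\cdot)}$ have norm $O(L_j^{\kappa/2})$. Their compositions with $\cH$ have norm $s_j^{1/2}\le Ce^{-L_j/2}$. By Lemma \ref{lem:small}, for each $\sigma$ there is $s$ such that
\begin{equation}\label{rapid}
|a(v,\tilde u_j)|+|a(u_j,v)|\le C_\sigma L_j^{-\sigma}\|v\|_{C^s(\R^d)}\qquad\text{whenever }v|_D\in X.
\end{equation}
Since $a(\cH g,\tilde u_j)=s_j^{1/2}(g,\psi_j)$, we also have
\begin{equation}\label{expand}
v_g(z)=\sum_ja(\cH g,\tilde u_j)\,u_j(z),\qquad (|A|g,g)=\sum_j|a(\cH g,\tilde u_j)|^2 .
\end{equation}

If $z\in\overline D$, Lemma \ref{lem:markov} with $n=\lceil L_j\rceil$ bounds $u_j(z)$ by a power of $L_j$. If $z\notin\overline D$, choose a bounded smooth open set $D'\supset\overline D$ with connected exterior and $z\notin D'$. A cutoff, interior regularity and \eqref{rapid} give
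\[
|a(\cH g,\tilde u_j)|\le C_\sigma L_j^{-\sigma}\|v_g\|_{H^1(D')}\qquad\text{for every }\sigma.
\]
Suppose that $p_j(z)$ is bounded by a power of $L_j$, or that $\phi_z\in\cR(Q^{1/2})$. In both cases \eqref{expand} yields $|v_g(z)|\le C\|v_g\|_{H^1(D')}$ for all $g$, which contradicts \eqref{point} for $D'$. This proves \eqref{growth} and shows that exterior points are rejected.

Now let $a$ be elliptic and nondegenerate, and let $z\in D$. Every $u\in X$ satisfies $u(z)=\langle\cB u,\overline{\Phi(z,\cdot)}\rangle$. Hence $u(z)=a(u,v)$, where $v\in X$ solves $P^*\cB'v=\overline{\Phi(z,\cdot)}$. By ellipticity $\cB'v$ is smooth, so $v\in C^\infty(\overline D)$. Then \eqref{rapid} gives the decay in \eqref{decay}. The Picard series converges, and so $\phi_z\in\cR(|A|^{1/2})\subset\cR(Q^{1/2})$. Conversely, this decay at a point $z$, stability and \eqref{expand} give $|v_g(z)|\le C\|\cH g\|$, so $z\in D$ by \eqref{point}.
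\end{proof}

\section{Analysis of the method in two dimensions}
In this section $d=2$ and $\Gamma$ is smooth. We write $\zeta=x_1+ix_2=\varrho e^{i\theta}$, $\partial=\frac12(\partial_1-i\partial_2)$ and $k_0=k/2$. The Helmholtz equation reads $\partial\bar\partial u=-k_0^2u$. We denote by $B_R$ the disc $|\zeta|<R$, and set $\|u\|_*=\|u\|_{L^2(\Gamma)}+\|\nabla u\|_{L^2(\Gamma)}$.

\subsection{A maximum principle for products of solutions}
If $u$ solves the Helmholtz equation, the pair $f=(\partial u,-k_0u)$ solves the Dirac system
\begin{equation}\label{dirac}
\bar\partial f_1=\mathsf m f_2,\qquad \partial f_2=-\mathsf m f_1
\end{equation}
with $\mathsf m=k_0$. We shall switch off $\mathsf m$ outside a disc. For smooth $\mathsf m$, the inequality behind the next lemma is the familiar bound of the Gauss curvature by the squared mean curvature, written in the Weierstrass representation of a surface \cite{Tai}.

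\begin{lemma}\label{lem:sub}
Let $f$ be continuous on an open set, and smooth up to the circle $\partial B_R$ from each side. Suppose that $f$ solves \eqref{dirac} with $\mathsf m=k_0$ inside the circle and $\mathsf m=0$ outside. Then $\log|f|^2+k_0^2|\zeta|^2$ is subharmonic, the value $-\infty$ being allowed.
\end{lemma}
\begin{proof}
Let $N=|f_1|^2+|f_2|^2$. Away from the circle, \eqref{dirac} gives
\[
\partial N=\bar f_1\,\partial f_1+f_2\,\overline{\bar\partial f_2},\qquad
\partial\bar\partial N=|\partial f_1|^2+|\bar\partial f_2|^2-\mathsf m^2N .
\]
By the Cauchy--Schwarz inequality, $\partial\bar\partial\log(N+\eta)\ge-k_0^2$ for $\eta>0$. Across the circle the tangential derivatives are continuous. The jumps of the radial derivatives are therefore $[\partial_\varrho f_1]=2e^{-i\theta}[\mathsf m]f_2$ and $[\partial_\varrho f_2]=-2e^{i\theta}[\mathsf m]f_1$, whence
\[
[\partial_\varrho N]=4[\mathsf m]\Re\big(e^{-i\theta}\bar f_1f_2-e^{i\theta}f_1\bar f_2\big)=0 .
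\]
So the inequality holds in the sense of distributions. Let $\eta$ decrease to $0$.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $\chi\in C^\infty(\Gamma)$ and $\varepsilon>0$. There are $M$ and $C$ such that, for every trigonometric polynomial $g$ and every outgoing solution $w$ that is smooth up to $\Gamma$,
\[
\Big|\int_\Gamma\chi\,\partial v_g\,\partial w\,ds\Big|
\le\|v_g\|_*\big(\varepsilon\|w\|_*+C\|w\|_{H^{1/2}(\Gamma)}\big)+C\|g\|_{H^M(S^1)}\|w^\infty\| .
\]
The same holds with $\bar\partial$ in place of $\partial$.
\end{lemma}
\begin{proof}
The second statement follows from the first by reflecting the plane. Put $\delta=\|g\|_{H^M}\|w^\infty\|$, with $M$ to be chosen. Only the constants written $C_M$ depend on $M$.

\emph{Step 1: extension outside a disc.} Fix $R_0<R$ such that $\overline D\subset B_{R_0}$ and $J_n(kR)\ne0$ for all $n$. Then $|J_n(kR)|$ is comparable to $(k_0R)^{|n|}/|n|!$, uniformly in $n\in\mathbb Z$. With $H_n=H_n^{(1)}$, write
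\[
v_g=\sum_na_nJ_n(k\varrho)e^{in\theta},\qquad w=\sum_nb_nH_n(k\varrho)e^{in\theta}\quad(\varrho\ge R_0).
\]
Up to fixed constants, $|a_n|$ and $|b_n|$ are the moduli of the Fourier coefficients of $g$ and $w^\infty$. Define
\[
\tilde w=w-\sum_n\lambda_nb_nJ_n(k\varrho)e^{in\theta},\qquad
\lambda_n=\begin{cases}H_{n-1}(kR)/J_{n-1}(kR),&n\ge1,\\ H_n(kR)/J_n(kR),&n\le0.\end{cases}
\]
We have $|b_nH_n(kR_0)|\le C\|w\|_{H^{1/2}(\Gamma)}$. By the large order asymptotics of Bessel functions, the subtracted series converges geometrically for $\varrho<R^2/R_0$, and
\begin{equation}\label{corr}
\|\tilde w-w\|_*\le C\|w\|_{H^{1/2}(\Gamma)} .
\end{equation}

In $\overline{B_R}\setminus D$ set $f=(\partial v_g,-k_0v_g)$ and $f'=(\partial\tilde w,-k_0\tilde w)$. Recall that $\partial(J_n(k\varrho)e^{in\theta})=k_0J_{n-1}(k\varrho)e^{i(n-1)\theta}$, that the same holds for $H_n$, and that $|H_{n-1}J_n-H_nJ_{n-1}|(kR)=2/(\pi kR)$. The choice of $\lambda_n$ removes all nonnegative frequencies from $f'_1$ and $\bar f'_2$ on $\partial B_R$. On this circle we obtain
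\begin{align*}
(f_1,\bar f_2)&=\sum_{p\in\mathbb Z}\alpha_pe^{ip\theta},&
|\alpha_p|&\le C(|a_{p+1}|+|a_{-p}|)\,|J_p(kR)|,\\
(f'_1,\bar f'_2)&=\sum_{l\ge0}\beta_le^{-i(l+1)\theta},&
|\beta_l|&\le C(|b_{-l}|+|b_{l+1}|)\,/\,|J_l(kR)| .
\end{align*}
The first sum is finite and the second converges geometrically. Extend both holomorphically to $|\zeta|>R$ by replacing $e^{i\theta}$ with $\zeta/R$. Then Lemma \ref{lem:sub} applies to $f$ and $f'$ in $\Omega$. With $q=|f|\,|f'|$, the function $e^{k_0^2|\zeta|^2}q$ and its logarithm are therefore subharmonic in $\Omega$.

\emph{Step 2: decay outside the disc.} For $|\zeta|\ge R$, the function $q$ is the norm of the $\mathbb C^4$-valued holomorphic function
\[
(f_1,\bar f_2)\otimes(f'_1,\bar f'_2)=\sum_nh_n(\zeta/R)^{n-1},\qquad h_n=\sum_{l\ge0}\alpha_{l+n}\otimes\beta_l .
\]
The ratio $|J_{l+n}(kR)/J_l(kR)|$ is at most $C(k_0R)^n/n!$ for $n\ge0$, and at most $C_M(1+|l+n|)^M$ for $-M<n<0$. By the Cauchy--Schwarz inequality, the terms with $n>-M$ contribute at most $C_M\delta$ on $R\le|\zeta|\le2R$. The sum of the other terms is $O(|\zeta|^{-M})$ at infinity. The maximum principle for this sum gives
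\begin{equation}\label{outer}
\Lambda:=\max_{\partial B_{2R}}q\le2^{-M}\max_{\partial B_R}q+C_M\delta .
\end{equation}

\emph{Step 3: propagation towards $\Gamma$.} Let $I=\int_\Gamma q\,ds$. The smooth domain $\mathcal O=B_{2R}\setminus\overline D$ is connected, and its Poisson kernel is bounded by $C\dist(x,\partial\mathcal O)|x-y|^{-2}$. Subharmonicity gives $\max_{\partial B_R}q\le C(I+\Lambda)$. For large $M$, \eqref{outer} then implies
\begin{equation}\label{Lam}
\Lambda\le C2^{-M}I+C_M\delta .
\end{equation}
The same kernel bound shows that the integral of $q$ over the collar $\{x\in\Omega:\dist(x,\Gamma)<\rho\}$ is at most $C\rho(I+\Lambda)$. On the rest of $B_R\setminus D$, the harmonic measure $\omega(x)$ of $\partial B_{2R}$ in $\mathcal O$ stays in a compact subset of $(0,1)$. There, subharmonicity of the logarithm and Jensen's inequality give
\[
q(x)\le C_\rho\,\Lambda^{\omega(x)}I^{1-\omega(x)}\le\rho I+C'_\rho\Lambda .
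\]
Given $\varepsilon'>0$, we choose first $\rho$ and then $M$, and deduce from \eqref{Lam} that
\begin{equation}\label{vol}
\int_{B_R\setminus D}q\,dx\le\varepsilon'I+C_M\delta .
\end{equation}

\emph{Step 4: conclusion.} In $B_R\setminus D$ the product $\partial v_g\,\partial\tilde w$ is bounded by $q$. Its $\bar\partial$-derivative equals $-k_0^2(v_g\,\partial\tilde w+\tilde w\,\partial v_g)$, and is bounded by $Cq$. Extend the function $\chi\,ds/d\zeta$ from $\Gamma$ to an element of $C_c^\infty(B_R)$. Stokes' formula yields
\[
\Big|\int_\Gamma\chi\,\partial v_g\,\partial\tilde w\,ds\Big|\le C\int_{B_R\setminus D}q\,dx .
\]
Since $I\le C\|v_g\|_*\|\tilde w\|_*$, the lemma follows from \eqref{vol} and \eqref{corr}.
\end{proof}

\subsection{Characterization of the obstacle}
The function $\chi$ in Lemma \ref{lem:prod} is arbitrary, so it can be used to cancel the sign of $r$.

\begin{proposition}\label{prop:2d}
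Let $a$ be elliptic and nondegenerate. There are $M$ and $C$ such that
\begin{equation}\label{key}
\|\cH g\|^2\le C\|g\|_{H^M(S^1)}\|Ag\|
\end{equation}
for all trigonometric polynomials $g$. Moreover $A$ is stable.
\end{proposition}
\begin{proof}
Let $u=v_g$ and $\mu=\cB u$, and let $w$ be the outgoing solution with trace $P\mu$. By \eqref{ff}, $w^\infty=Ag$. The norms $\|u\|_*$ and $\|\mu\|_{L^2(\Gamma)}$ are equivalent. We also have $\|w\|_*\le C\|u\|_*$ and $\|w\|_{H^{1/2}(\Gamma)}\le C\|u\|$.

View $\nu$ as a complex number and orient $\Gamma$ along $i\nu$. Then $\partial=\frac{\bar\nu}2(\partial_\nu-i\partial_s)$ on $\Gamma$. The Cauchy data are $(S\mu,\mu+n_eS\mu)$ for $u$ and $(P\mu,n_eP\mu)$ for $w$. Hence the maps from $\mu$ to the traces of $\partial u$, $\bar\partial u$, $\partial w$ and $\bar\partial w$ have principal symbols
\[
\tfrac{\bar\nu}4(1+\sgn\xi),\qquad\tfrac\nu4(1-\sgn\xi),\qquad-\tfrac{\bar\nu r}4(1-\sgn\xi),\qquad-\tfrac{\nu r}4(1+\sgn\xi).
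\]
Put $r_\pm(x)=r(x,\pm1)$. Then $\partial w+\bar\nu^2r_-\bar\partial u$ and $\bar\partial w+\nu^2r_+\partial u$ are images of $\mu$ under operators of negative order. Their norms in $L^2(\Gamma)$ are thus at most $\varepsilon\|u\|_*+C_\varepsilon\|u\|$.

The function $\bar u$ is the Herglotz wave with density $\overline{g(-\theta)}$. Apply Lemma \ref{lem:prod} to $\bar u$ and $w$, with $\chi=-\nu^2/r_-$ in the first version and $\chi=-\bar\nu^2/r_+$ in the second. Up to the errors just estimated, the two integrals are $\|\bar\partial u\|^2_{L^2(\Gamma)}$ and $\|\partial u\|^2_{L^2(\Gamma)}$. Adding them and taking $\varepsilon$ small, we get
\begin{equation}\label{garding}
\|u\|_*^2\le C\|u\|^2+C\|g\|_{H^M}\|Ag\| .
\end{equation}

Suppose that \eqref{key} fails for this $M$. Then there are $g_n$ with $\|\cH g_n\|=1$ and $\|g_n\|_{H^M}\|Ag_n\|\to0$. Since $\|g_n\|$ is bounded below, $Ag_n\to0$. By \eqref{garding}, $\cB\cH g_n$ is bounded in $L^2(\Gamma)$, so a subsequence of $\cH g_n$ converges in $X$ to some $u$ of norm one. The functional $a(u,\cdot)$ vanishes on the dense range of $\cH$. This contradicts nondegeneracy and proves \eqref{key}.

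Nondegeneracy also shows that $A$ and $A^*$ are injective. Take $g=\Pi_n\psi_j$ with $n=\lceil L_j\rceil$. Lemma \ref{lem:markov} gives $\|\cH(\psi_j-g)\|\le Cs_j$, and hence $\|Ag\|\le Cs_j$. Now \eqref{key} yields $\|\cH\psi_j\|^2\le CL_j^Ms_j$. The same argument for $a^*$ bounds $\cH\tilde\psi_j$.
\end{proof}

The main theorem follows.

\begin{theorem}\label{th:main}
Let $d=2$, let the boundary condition be elliptic, and assume that $k^2$ is not an interior eigenvalue.
\begin{enumerate}[(a)]
\item We have
\[
D\subset\{z:\phi_z\in\cR((F^*F)^{1/4})\}\subset\overline D,
\]
and the singular system of $F$ satisfies the equivalences \eqref{growth} and \eqref{decay}.
\item If $Z=Z^*$, then $F_\#$ identifies $D$.
\item If $\Re r$ vanishes nowhere, then $|\Re(e^{i\vartheta}F)|+\Im F$ identifies $D$ for all sufficiently small real $\vartheta\ne0$. So does $F_\#$ if $t+t^*$ is nondegenerate.
\end{enumerate}
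\end{theorem}
\begin{proof}
Parts (a) and (b) follow from Lemma \ref{lem:ell}, Propositions \ref{prop:2d} and \ref{prop:crit}, and \eqref{normal}. In (c), the form $t+\omega t^*$ is elliptic for $|\omega|<1$ and for $\omega$ near $1$, and it is nondegenerate at $\omega=0$. By the analytic Fredholm theorem it is nondegenerate at $\omega=e^{-2i\vartheta}$ for small $\vartheta\ne0$. Apply the two propositions to $A=\Re(e^{i\vartheta}F)$ and use $0\le\Im F\le C\cH^*\cH$. The same argument applies at $\vartheta=0$ under the stated assumption.
\end{proof}

\begin{remark}
Parts (a) and (b) apply to any smooth planar obstacle with Dirichlet and Neumann components. They also apply to $Z=\sqrt{-\partial_s^2}-i\partial_s$, for which $r_+=-3$ and $r_-=1$ have opposite signs on a single curve. The assumption on $r$ in (c) is automatic if no component carries an operator of order one.
\end{remark}

\section{Generic validity in two and three dimensions}
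\subsection{Perturbation of the impedance}
Let $\Gamma$ be Lipschitz and let \eqref{bc} be any admissible condition. For $\Im\tau\ge0$ the operator $Z+\tau$ also defines an admissible condition, because $W$ embeds compactly in $L^2(\Gamma)$. Denote its form and its far field operator by $t_\tau$ and $F_\tau$. They are holomorphic in $\tau$ near the closed upper half-plane.

Let $E_n\subset X$ be spanned by the singular vectors of $\cH$ with singular value at least $e^{-n}$. Then $\dim E_n\le Cn^{d-1}$. Let $T_n(\tau)$ be the operator that represents $t_\tau$ on $E_n$.

\begin{lemma}\label{lem:abs}
There is $\kappa_0$ such that, if $\Im\tau>0$, then $\Im T_n(\tau)$ is positive definite and $\|T_n(\tau)^{-1}\|\le C_\tau n^{\kappa_0}$ for all $n\geq1$.
\end{lemma}
\begin{proof}
By \eqref{energy},
\begin{equation}\label{en2}
\Im t_\tau(u,u)\ge c_d\|u^\infty\|^2+\Im\tau\,\|\varphi\|_{L^2(\Gamma)}^2 .
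\end{equation}
If the right side vanishes, then $u^s=0$, $u|_\Gamma=0$ and $\partial_\nu u=0$ in $W^*$, so $u=0$. This proves positivity.

Every $u\in E_n$ equals $\cH g$ with $\|g\|\le e^n\|u\|$. Lemma \ref{lem:markov} therefore gives $\|\cB'u\|_{L^2(\Gamma)}\le Cn^{\kappa_0/2}\|u\|$ on $E_n$, for some $\kappa_0$. If the bound in the lemma failed, there would be unit vectors $u_n\in E_n$, along a subsequence, with $n^{\kappa_0}t_\tau(u_n,u_n)\to0$. By \eqref{en2} every weak limit point of $u_n$ is zero, and $\langle\varphi_n,\cB'u_n\rangle\to0$. Then \eqref{t} gives
\[
\langle u_n,\cB'u_n\rangle=\int_D\big(|\nabla u_n|^2-k^2|u_n|^2\big)dx-\langle n_eu_n,u_n\rangle\longrightarrow0 .
\]
This is impossible, since this form is coercive on $X$ modulo a compact form.
\end{proof}

We pass to real $\tau$ by Kolmogorov's estimate for fractional moments, in the way it is used for random operators by Aizenman and Molchanov \cite{AM}.

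\begin{theorem}\label{th:generic}
Let $d\in\{2,3\}$ and let \eqref{bc} be admissible. There is a set $\mathcal E\subset\R$ of Hausdorff dimension zero such that the following holds whenever $\Im\tau\ge0$ and $\tau\notin\mathcal E$.
\begin{enumerate}[(a)]
\item The operator $F_\tau$ is stable, and \eqref{growth} characterizes $\overline D$. In particular $\phi_z\notin\cR(|F_\tau|^{1/2})$ for $z\notin\overline D$.
\item If the condition is elliptic, then \eqref{decay} holds and $|F_\tau|$ identifies $D$. So does $(F_\tau)_\#$ if $Z=Z^*$ and $\tau$ is real.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that, for a given $\tau$ and some $\kappa$,
\begin{equation}\label{sections}
\|T_n(\tau)^{-1}\|\le n^\kappa\qquad\text{for all large }n .
\end{equation}
Let $\pi_n$ be the orthogonal projection onto $E_n$. We have $\|(I-\pi_n)\cH\|\le e^{-n}$, and $|t_\tau(\cH g,v)|\le e^n\|F_\tau g\|\,\|v\|$ for $v\in E_n$. Applying \eqref{sections} to $\pi_n\cH g$ gives
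\[
\|\cH g\|\le Cn^\kappa\big(e^n\|F_\tau g\|+e^{-n}\|g\|\big).
\]
The same inequality holds for $F_\tau^*$. Letting $n\to\infty$ proves injectivity, and the choice $n=\lceil L_j/2\rceil$ proves stability. By Lemma \ref{lem:abs}, \eqref{sections} holds when $\Im\tau>0$. It remains to bound the set of real $\tau$ for which it fails for every $\kappa$.

For $0\ne e\in E_n$, the function $m_e(\tau)=-(T_n(\tau)^{-1}e,e)_X$ maps the upper half-plane into itself. For $0<p<1$, the harmonic function $\Re\big((-im_e)^p\big)$ is at least $\cos(p\pi/2)|m_e|^p$. A positive harmonic function dominates the Poisson integral of its boundary values, so
\[
\int_\R|m_e(\tau)|^p\frac{d\tau}{\pi(1+\tau^2)}\le\frac{|m_e(i)|^p}{\cos(p\pi/2)} .
\]
We polarize, sum over the matrix entries and use Lemma \ref{lem:abs} at $\tau=i$. For every bounded interval $J$ this gives
\begin{equation}\label{moment}
\int_J\|T_n(\tau)^{-1}\|^p\,d\tau\le C_{p,J}\,n^{\kappa_1},\qquad\kappa_1=\kappa_0+2(d-1).
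\end{equation}

Let $\mathcal E_{n,\kappa}$ be the set of $\tau\in J$ where the least singular value of $T_n(\tau)$ is below $n^{-\kappa}$. This singular value is locally Lipschitz in $\tau$, uniformly in $n$. Hence each point of $\mathcal E_{n,\kappa}$ is the center of an interval of length $cn^{-\kappa}$ on which $\|T_n^{-1}\|\ge n^\kappa/2$. By \eqref{moment} for a larger interval, a disjoint family of such intervals has at most $Cn^{\kappa_1+(1-p)\kappa}$ members. So $\mathcal E_{n,\kappa}$ is covered by that many intervals of length $Cn^{-\kappa}$. Given $\beta>0$, choose $p>1-\beta$, and then $\kappa$ such that $\kappa_1+(1-p-\beta)\kappa<-1$. The $\beta$-dimensional Hausdorff measure of $\limsup_n\mathcal E_{n,\kappa}$ is then zero. Together with Proposition \ref{prop:crit}, this proves (a).

In the elliptic case $t_\tau$ is a holomorphic Fredholm family of index zero. It is nondegenerate for $\Im\tau>0$ by \eqref{en2}, and so it degenerates only on a discrete set. We add this set to $\mathcal E$ and obtain (b) from Proposition \ref{prop:crit} and \eqref{normal}.
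\end{proof}

\subsection{Perturbation of the shape}
For Dirichlet--Neumann obstacles we can keep the boundary conditions and vary the shape. Let $\Gamma=\Gamma_D\cup\Gamma_N$ be smooth, where both parts are nonempty unions of components. They carry the Dirichlet and the Neumann condition respectively. Let $D_\tau$ be obtained by moving $\Gamma_D$ a signed distance $\tau$ along its normal. The proof below counts eigenvalue crossings, as in Wegner's estimate \cite{Weg}.

\begin{theorem}\label{th:shape}
Assume that $k^2$ is not an interior eigenvalue for $D_0$. For almost every $\tau$ in a neighborhood of $0$, the operators $|F|$ and $F_\#$ of the obstacle $D_\tau$ identify $D_\tau$.
\end{theorem}
\begin{proof}
Choose a small compact interval $J$ around $0$ on which $k^2$ is never an interior eigenvalue. Pulling the problem back by $x\mapsto x+\tau V(x)$, for a suitable smooth field $V$, shows that the unitary operator $\mathcal S=I+2ic_dF$ is real analytic in $\tau$. Let $U_g$ be the total field for the incident wave $v_g$. The derivative $\dot Fg$ is the far field of the outgoing solution $u'$ with $u'=-\partial_\nu U_g$ on $\Gamma_D$ and $\partial_\nu u'=0$ on $\Gamma_N$; this is the usual domain derivative \cite{K93}. Since $U_g-v_{\mathcal Sg}$ is incoming, \eqref{ff} gives
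\[
(\dot Fg,\mathcal Sg)=\langle u',\partial_\nu U_g\rangle-\langle\partial_\nu u',U_g\rangle=-\|\partial_\nu U_g\|^2_{L^2(\Gamma_D)} .
\]
The eigenvalues $e^{i\vartheta_j}\ne1$ of $\mathcal S$ locally form analytic branches. They satisfy $\dot\vartheta_j=-2c_d\|\partial_\nu U_g\|^2_{L^2(\Gamma_D)}<0$, where $g$ is the corresponding normalized eigenvector.

Thus all eigenvalues turn in the same direction. By compactness they pass through $-1$ only finitely often as $\tau$ runs through $J$. We take $\vartheta_j\in(-\pi,\pi]$. At the two ends of $J$ there are $O(n^{d-1})$ eigenvalues with $|\vartheta_j|\ge e^{-n}$. Each level $\vartheta$ with $|\vartheta|\ge e^{-n}$ is therefore crossed $O(n^{d-1})$ times, and
\[
\int_J\ \sum_{e^{-n}\le|\vartheta_j|<e^{1-n}}e^n|\dot\vartheta_j|\,d\tau\le Cn^{d-1}.
\]
Multiply by $n^{-d-1}$ and sum over $n$. For almost every $\tau$ the integrand is then $O(n^{d+1})$. The integrand is the trace of the nonnegative form $2c_de^n\|\partial_\nu U_g\|^2_{L^2(\Gamma_D)}$ on a spectral subspace of $|F|$, and $|\vartheta_j|$ is comparable to $s_j$. For such $\tau$ we conclude that
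\[
\|\partial_\nu U_{\psi_j}\|^2_{L^2(\Gamma_D)}\le CL_j^{d+1}s_j ,
\]
and likewise for $\tilde\psi_j$, since $F$ is normal.

Fix such a $\tau$, and suppose that $\|\cH\psi_j\|^2/(L_j^{d+1}s_j)\to\infty$ along a subsequence. Put $u_j=\cH\psi_j/\|\cH\psi_j\|$, and let $U_j$ be its total field. Then $t(u_j,u_j)$, the far field $u_j^\infty$ and $\|\partial_\nu U_j\|_{L^2(\Gamma_D)}$ all tend to zero. As $t$ is nondegenerate, $u_j\rightharpoonup0$. We have $\partial_\nu U_j=\cB u_j+n_e\varphi_j$, where $\varphi_j$ is supported in $\Gamma_N$, and $n_e$ is smoothing between different components. Hence $\cB u_j\to0$ in $H^{-1/2}(\Gamma_D)$. On $\Gamma_N$ we have $r=1$, so G\aa rding's inequality and $t(u_j,u_j)\to0$ give $\cB u_j\to0$ in $H^{-1/2}(\Gamma_N)$. This contradicts $\|u_j\|=1$. The same argument applies to $\tilde\psi_j$. So $F$ is stable, and Proposition \ref{prop:crit} applies.
\end{proof}

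\section{Two counterexamples}
The theorem of \cite{CCH} asserts the identity $\cR(F_\#^{1/2})=\cR(G)$. This identity does not extend to mixed obstacles.

\begin{proposition}
Let $D\subset\R^3$ consist of two balls of equal radius with disjoint closures, one sound-soft and one sound-hard. Then $\cR(G)\not\subset\cR(F_\#^{1/2})$ for every $k>0$.
\end{proposition}
\begin{proof}
Place the centers symmetrically on the $x_3$-axis, and let $\alpha$ be the azimuthal angle. The space $\mathcal Y_n$ of densities $g=e^{in\alpha}\gamma(\theta_3)$ reduces $F$. Let $g_n\in\mathcal Y_n$ be the unit vector with $\gamma(s)$ a positive multiple of $(1-s^2)^{n/2}$. Integrating in $\alpha$ and using the power series of $J_n$, we find for $g\in\mathcal Y_n$
\[
v_g(x)=C_n(x_1+ix_2)^n\int_{-1}^1(1-s^2)^{n/2}\gamma(s)\,\omega_n(x,s)\,ds,\qquad
\|\omega_n(\cdot,s)-1\|_{C^1(\overline D)}\le C\big(|s|+\tfrac1n\big).
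\]
The weight concentrates at $s=0$ as $n\to\infty$, and $C^1$ functions are multipliers of $H^1(D)$. Hence, uniformly for unit vectors $g\in\mathcal Y_n$,
\begin{equation}\label{rankone}
\|\cH g-(g,g_n)\cH g_n\|=o(\|\cH g_n\|).
\end{equation}
Since $r=1$ on $\Gamma_N$ and $r=-1$ on $\Gamma_D$, the form $t(u,u)$ differs by a compact form from
\[
\langle S\cB u,\cB u\rangle_{\Gamma_N}-\langle S\cB u,\cB u\rangle_{\Gamma_D},
\]
which vanishes when $u$ is even in $x_3$. The functions $u_n=\cH g_n/\|\cH g_n\|$ are even and orthonormal, so $t(u_n,u_n)\to0$. With \eqref{rankone} this gives
\[
(F_\#g_n,g_n)\le2\|F|_{\mathcal Y_n}\|=o(\|\cH g_n\|^2).
\]
But the inclusion $\cR(\cH^*)\subset\cR(F_\#^{1/2})$ would imply $\cH^*\cH\le CF_\#$, by the closed graph theorem.
\end{proof}

The second example shows that the compact embedding hypothesis of \cite{CCH} cannot simply be deleted. It also shows that the set $\mathcal E$ of Theorem \ref{th:generic}(a) can be nonempty.

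\begin{proposition}
Let $D$ be the unit disc, $k=1$ and $W=H^{1/2}(\Gamma)$. There is a bounded self-adjoint $Z:W\to W^*$ such that $-Z$ is coercive, $k^2$ is not an interior eigenvalue, and $\phi_z\notin\cR(F_\#^{1/2})$ for every $z\ne0$. Moreover \eqref{growth} fails.
\end{proposition}
\begin{proof}
Let $n=4^j$ with $j\ge j_0$. Evaluate all Bessel functions at $1$, and put
\[
\mathsf J=\operatorname{diag}(J_n,J_{2n}),\quad\mathsf Y=\operatorname{diag}(Y_n,Y_{2n}),\quad
\mathsf K=\beta_n\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\beta_n=\frac12\Big(\frac{J_nJ_{2n}}{Y_nY_{2n}}\Big)^{1/2}.
\]
On the span of $e^{in\theta}$ and $e^{2in\theta}$ define $Z=-(\mathsf J'+\mathsf Y'\mathsf K)(\mathsf J+\mathsf Y\mathsf K)^{-1}$. This real matrix is symmetric, because the Wronskian of $J_l$ and $Y_l$ does not depend on $l$. On each remaining mode $e^{il\theta}$ let $Z=-2|l|-1$.

Put $\mathsf N=\operatorname{diag}(n,2n)$. From $J_l'/J_l\sim l$, $Y_l'/Y_l\sim-l$ and $J_lY_l\sim-1/(\pi l)$ we obtain
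\[
\mathsf N^{-1/2}Z\mathsf N^{-1/2}\longrightarrow-\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix}\begin{pmatrix}1&-1/2\\-1/2&1\end{pmatrix}^{-1}.
\]
The limit has eigenvalues $-3$ and $-1/3$. For large $j_0$ it follows that $Z$ is bounded, that $-Z$ is coercive, and that $Z+\mathsf J'\mathsf J^{-1}$ is invertible on each block. On the remaining modes $J_l'/J_l<|l|$. Hence $k^2$ is not an interior eigenvalue.

On a block, the total fields have radial parts given by the columns of $\mathsf J+\mathsf Y\mathsf K=\mathsf J(I+i\mathsf K)-i(\mathsf J+i\mathsf Y)\mathsf K$, with $\mathsf J$ and $\mathsf Y$ now evaluated at $\varrho$. So the block reduces $F$, and $F$ has two equal singular values there, comparable to $\beta_n$. Since $\beta_n$ is comparable to $nJ_n(1)J_{2n}(1)$, the block contributes at least
\[
c\,\frac{J_n(|z|)^2}{\beta_n}\ge c\,|z|^{2n}\frac{(2n)!}{n\cdot n!}
\]
to the Picard series, for large $n$. For $z\neq0$ this grows faster than any power of $|\log\beta_n|$. Both assertions follow, using \eqref{normal}.
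\end{proof}

\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:markov}]
Replace $e^{ikx\cdot\theta}$ by $\sum_{l\le n}(ikx\cdot\theta)^l/l!$ in the definition of $v_g$. This gives a polynomial $p$ of degree at most $n$, which vanishes if $\Pi_ng=0$. It satisfies $|v_g-p|+|\nabla(v_g-p)|\le Ce^{-2n}\|g\|$ on $\overline D$. The first bound follows, and so does the count of singular values. Each point of $\overline D$ lies in a simplex of fixed shape and size contained in $\overline D$. The Markov and Nikolskii inequalities on a simplex give $|p|+|\nabla p|\le Cn^C\|p\|_{L^2(D)}$ on $\overline D$, which proves the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
We use the standard continuation of a small far field towards the boundary, as in \cite{Isa}. The function $w(x)=\ell(\Phi(x,\cdot))$ is an outgoing solution in $\Omega$. Since $\ell(\cH g)=\int w^\infty(-\theta)g(\theta)\,ds$, we have $\|w^\infty\|\le e^{-L}$. Also $|w(x)|\le C/\dist(x,D)$ on bounded subsets of $\Omega$.

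Choose a ball $B_R\supset\overline D$ and expand $w$ in spherical harmonics. We estimate the $L^2$ norm on the shell $2R<|x|<4R$ by the large order asymptotics of Hankel functions. The degrees up to $n$ contribute at most $(Cn)^{n+1}e^{-L}$. The higher degrees contribute at most $C2^{-n}$, because $w$ is bounded on $\partial B_R$. Taking $n=\lceil\sqrt L\,\rceil$ gives $|w|\le Ce^{-c\sqrt L}$ on a fixed ball in the shell.

We now use the three-ball inequality \cite{ARRV}. For concentric balls of bounded radius it reads
\[
\sup_{B_{2\rho}}|w|\le C\Big(\sup_{B_\rho}|w|\Big)^{\eta}\Big(\sup_{B_{4\rho}}|w|\Big)^{1-\eta},
\]
with fixed $C$ and $\eta\in(0,1)$. Let $0<h\le1$, and let $x\in B_R$ satisfy $\dist(x,D)\ge h$. Since $\Omega$ is connected and Lipschitz, $x$ is reached from the fixed ball by a chain of $O(1+|\log h|)$ such balls, all at distance at least $ch$ from $D$. Iteration gives, for some $\gamma>0$,
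\[
|w(x)|\le Ch^{-1}\exp\big(-ch^\gamma\sqrt L\big).
\]

After multiplying by a cutoff, we may assume that $v$ is supported in $B_R$. The function $f=-(\Delta+k^2)v$ vanishes in $D$, so $|f(x)|\le C\|v\|_{C^s}\dist(x,D)^{s-2}$ by Taylor's formula. For $s\ge3$ the representation $v|_D=\int_\Omega\Phi(x,\cdot)f(x)\,dx$ converges in $X$. Therefore
\[
|\ell(v|_D)|=\Big|\int_\Omega wf\,dx\Big|\le C\|v\|_{C^s}\Big(h^{s-3}+h^{-1}\exp\big(-ch^\gamma\sqrt L\big)\Big).
\]
It remains to take $h=L^{-1/(4\gamma)}$ and $s\ge3+4\gamma\sigma$.
\end{proof}

\end{document}
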